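# Global Nonholonomic Source Seeking without Memory or Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A force- and torque-actuated unicycle has to find the global minimizer of an unknown signal. It knows neither its position nor its heading, and it cannot store measurements. Known deterministic feedback laws for this task restrict the local extrema of the signal, must be tuned to it, and reach only a neighborhood of the source. We show that none of these restrictions is needed. We construct a single bounded feedback that depends only on time and on the current measurement. With the sensor at its center, the vehicle converges to the exact global minimizer outside a prescribed, arbitrarily sparse set of search times. This holds for all vehicle parameters, all initial states, and every continuous signal with a unique minimizer and a compact sublevel set above the minimum. It persists under periodic or independent bounded measurement noise of any amplitude. A second schedule gives an algebraic rate whose exponent does not depend on the local extrema. Both results extend to extremum seeking in any dimension. We also prove that no controller can avoid infinite search time, improve the worst-case noise bound, or reject persistent torque disturbances globally.

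## 1 Introduction

A source-seeking vehicle has to locate the extremum of an unknown scalar signal from the signal value at its present location. In the formulation of Suttner and Krstić [1], the vehicle has no access to its position or heading and cannot store past measurements. Reflections and secondary emitters give real signals local extrema, at which gradient methods stop. As in [1], we take the source to be the global minimizer and the vehicle to be a unicycle driven by a force and a torque.

The question behind [1] is whether local extrema can be overcome systematically with so little information. The known answers are conditional. They assume that the local extrema disappear under some smoothing, and they fit the control parameters to the signal. Since the signal is unknown, a user can neither check the assumption nor choose the parameters; see [3, Remark 2]. This paper gives an answer that involves no condition on the local extrema and no parameter adapted to the signal.

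*Survey of literature.* For one variable, Tan, Nešić, Mareels and Astolfi [4] use a large, slowly decreasing dither under a condition on a bifurcation diagram. Mimmo, Marconi and Notarstefano [5] treat bounded perturbations of quasi-convex functions. In [1], a rotating sensor steers a strongly damped unicycle along the gradient of a disc average of the signal, and practical asymptotic stability follows if that average has no undesired critical points. The approach was carried over to torque actuation in [2] and to integrators of any dimension in [3]. Recent results on torque tuning [6] and on unbiased source seeking [7] concern signals without spurious extrema.

Sampled-data schemes based on global optimization algorithms [8] allow arbitrary local extrema, but they store samples at known coordinates. Optimotaxis [9] needs no coordinates. It is randomized, and it produces a stationary density related to the signal instead of convergence to the source. Simulated annealing is randomized, compares successive values, and needs a logarithmic schedule matched to the depth of the local minima [10].

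*Underlying idea.* Consider first a point $x$ with $\dot x=\dot W+gW$, where $W$ is a large dither and $g\ge0$ is a gain. The center $z=x-W$ obeys $\dot z=g\,(x-z)$. Switch the gain on only when the measured value is below a threshold. Then $z$ is pulled only toward points of a sublevel set, so its distance to the convex hull of that set cannot increase. The distance shrinks whenever the dither crosses the set.

Now lower the threshold. While it exceeds the minimum value, the center follows the shrinking hull. Once it has passed the minimum value, the pull stops and the center remains at the source. The controller never learns the minimum value and never compares two measurements. The outcome is kept in the position of the vehicle.

Several ingredients have precedents. A sinusoidal forward motion combined with steady rotation appears in [11]. A steadily moving acceptance level is used in the great deluge heuristic [12]. Attraction toward a mean of low-valued samples underlies the cross-entropy method [13] and consensus-based optimization [14]. Range and resolution are increased together in [15], where the searcher recognizes the target on arrival.

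*Novelties/Contributions.* Theorem 1 gives one memoryless law that converges exactly, for arbitrary local extrema and arbitrary damping. Theorem 2 gives an algebraic rate under a mild growth condition. Theorem 3 extends both results to the single integrator in $\mathbb R^n$ studied in [3]. To our knowledge, no earlier deterministic feedback without memory or position information has these properties.

Unlike [1], we do not obtain asymptotic stability: the vehicle leaves the source infinitely often to search again. Theorem 4 shows that this is unavoidable for a law that is to work for all signals. Our laws are slow, and we have not optimized their exponents.

## 2 Problem statement and control law

Identify the plane with $\mathbb C$. The unicycle has position $p$, unit heading $o$, forward velocity $v$ and angular velocity $\omega$. For $t\ge0$,

$$
\dot p=v\,o,\qquad \dot o=i\omega\,o,\qquad m\dot v=-kv+u_{\rm t}+d_{\rm t},\qquad J\dot\omega=-\kappa\omega+u_{\rm r}+d_{\rm r}. \tag{1}
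$$

The only measurement is

$$
y=\psi(q)+d_{\rm s},\qquad q=p+r\,o. \tag{2}
$$

The constants $m,J,k,\kappa>0$ and $r\ge0$ are arbitrary. This is the model of [1], except that $k$ need not be large and the sensor may sit at the center. The disturbances $d_{\rm t},d_{\rm r},d_{\rm s}$ are measurable and essentially bounded, and $\|\cdot\|$ is the essential supremum norm.

The signal $\psi$ is continuous and attains its global minimum value $\psi_*$ at a point $p_*$. For $h\ge0$, put

$$
S(h)=\{p:\psi(p)\le\psi_*+h\},\qquad K(h)=\operatorname{conv}S(h).
$$

We write $|x|_K$ for the distance from $x$ to a set $K$, and $B(x,\rho)$ for a closed ball.

The control law consists of *searches* and *pauses*. In a pause, both inputs are zero. A search has a start time $t_0$, an integer scale $N\ge2$, a duration $T$ that is a multiple of $2\pi N^2$, and a threshold function $c$. With $\varphi=(t-t_0)/N^2$, the inputs during the search are

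$$
u_{\rm t}=\frac{\cos\varphi}{N}+\chi\Big(\frac{\sin\varphi}{N}+\frac b{N^2}\Big),\qquad u_{\rm r}=\frac1{N^4},\qquad \chi=\sigma\big(N(c(t)-y)\big), \tag{3}
$$

where $\sigma(s)=\min\{\max\{s,0\},1\}$. Thus $\chi=0$ if $y\ge c$, and $\chi=1$ if $y\le c-1/N$.

The constant $b$ compensates for the sensor offset. The remaining mismatch is

$$
\ell=|r-b/k|.
$$

For a sensor at the center, take $b=0$. Then $\ell=0$, and the law contains no information about the vehicle. For $r>0$, the choice $b=kr$ gives $\ell=0$, and $b=0$ gives $\ell=r$.

Denote the start time, scale and duration of the $j$th search by $t_j,N_j,T_j$. Let $E$ be the set of all search times. We use two schedules.

**Schedule I.** Fix any nondecreasing unbounded function $\alpha:[0,\infty)\to[0,\infty)$. Let

$$
N_1=2,\qquad N_{j+1}=N_j^7,\qquad T_j=2\pi N_j^7 .
$$

The searches are grouped into stages. Stage $\nu=1,2,\dots$ consists of $2\nu^2+1$ searches, run back to back, with the constant thresholds $\nu,\ \nu-1/\nu,\ \dots,\ -\nu$. Let $\Theta_\nu$ be the total duration of the first $\nu$ stages. Stage $\nu$ starts at a time $\tau_\nu$ chosen so that

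$$
\tau_\nu\ge\Theta_\nu,\qquad \alpha(\tau_\nu)\ge\Theta_\nu,\qquad \tau_{\nu+1}>\tau_\nu+\Theta_\nu. \tag{4}
$$

**Schedule II.** Let

$$
N_j=2^j,\qquad t_j=N_j^{10},\qquad T_j=2\pi N_j^9 .
$$

The $j$th search is divided into $N_j^2$ *steps* of length $2\pi N_j^7$. The threshold starts at $\sqrt j$ and is lowered by $1/N_j$ after each step.

In both cases the inputs are bounded functions of $(t,y)$ and tend to zero. Carathéodory solutions of the closed loop therefore exist on $[0,\infty)$. They need not be unique, and our convergence results hold for all of them.

## 3 Analysis of a single search

Consider a search on $[t_0,t_0+T]$, followed by a pause $[t_0+T,t_{\rm e}]$ that may have length zero. The letter $C$ denotes positive constants that depend only on $m,J,k,\kappa,r,b$. We assume $\kappa N^2\ge2$. All errors will be measured by

$$
\varepsilon=\frac{1+|\omega(t_0)|}{N}+|v(t_0)|+\int_{t_0}^{t_{\rm e}}|d_{\rm t}|\,dt+N\int_{t_0}^{t_0+T}|d_{\rm r}|\,dt\ \ge\ \frac1N. \tag{5}
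$$

### 3.1 The center of the oscillation

Put $W=N\sin\varphi$ and $g=\chi/N^2$, so that $u_{\rm t}=\dot W+g\,(W+b)$. Define

$$
\omega_*=\frac1{\kappa N^4},\qquad \beta=\omega_*N^2\le\frac12,\qquad \lambda=\frac1{k-im\omega_*}.
$$

Split $v=v_1+v_0$, where $m\dot v_1=-kv_1+u_{\rm t}$ and $v_1(t_0)=0$. The *center* is

$$
z=p+m\lambda v_1\,o-D,\qquad D=\frac{\lambda N}{1-\beta^2}(\sin\varphi+i\beta\cos\varphi)\,o. \tag{6}
$$

Differentiation gives

$$
\dot D=\lambda\dot W o+i(\omega-\omega_*)D,\qquad
\frac{d}{dt}(m\lambda v_1o)=\lambda u_{\rm t}o-v_1o+i(\omega-\omega_*)m\lambda v_1o .
$$

Adding $\dot p=(v_1+v_0)o$, we obtain the exact identity

$$
\dot z=\lambda g\,(W+b)\,o+f,\qquad f=v_0\,o+i(\omega-\omega_*)(z-p). \tag{7}
$$

The oscillation and the inertia have dropped out of the leading term, which vanishes whenever $\chi=0$.

**Lemma 1.** *During the search,*

$$
|p-z-(W/k)\,o|\le C/N, \tag{8}
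$$

$$
\dot z=g\,(q+e-z)+f\quad\text{with}\quad |e|\le\ell+C/N,\qquad \int_{t_0}^{t_0+T}|f|\,dt\le C\varepsilon, \tag{9}
$$

$$
\int_{t_0+N}^{t_0+T}|\omega-\omega_*|\,dt\le C\varepsilon/N. \tag{10}
$$

*During the pause, the vehicle moves by at most $C\varepsilon$.*

The proof is in the Appendix. By (8), the vehicle swings through the center with amplitude about $N/k$. By (10), its heading turns slowly, so the sensor scans a large disc. By (9), the center is attracted by the sensor whenever $g>0$.

### 3.2 Attraction by sublevel sets

The following fact takes the place of the gradient structure used in [1, 3].

**Lemma 2.** *Let $K$ be a nonempty closed convex set. Let $\dot z=g\,(w-z)+f$, where $g\ge0$ and $w$ are bounded and measurable and $f$ is integrable. If $w(t)\in K$ for almost all $t$ with $g(t)>0$, then for $s\le t$,*

$$
|z(t)|_K\le e^{-\int_s^tg}\,|z(s)|_K+\int_s^t|f|.
$$

*Proof.* Variation of constants gives

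$$
z(t)=e^{-\int_s^tg}z(s)+\int_s^tg(\tau)e^{-\int_\tau^tg}w(\tau)\,d\tau+\int_s^te^{-\int_\tau^tg}f(\tau)\,d\tau .
$$

The first two terms form a convex combination of $z(s)$ and points of $K$. The function $|\cdot|_K$ is convex and $1$-Lipschitz. ∎

Lemma 2 uses no regularity of $\psi$, and the estimate holds however small the sublevel set is. This matters when the threshold passes $\psi_*$ and the sublevel set becomes too small for the scan to resolve.

## 4 Main result

We first quantify the measurement noise. Call a number $a$ a *frequent level* of $d_{\rm s}$ if, for all large $j$, every interval of length $\sqrt{N_j}$ in the $j$th search contains a set of measure $1$ on which $d_{\rm s}\le a$. Let $d_+$ be the infimum of the frequent levels, and let $d_-$ be the essential lower limit of $d_{\rm s}(t)$ as $t\to\infty$. Put

$$
\Delta=d_+-d_- .
$$

Since $\|d_{\rm s}\|$ is a frequent level, we always have $0\le\Delta\le2\|d_{\rm s}\|$.

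**Theorem 1.** *Apply Schedule I. Then $E\cap[0,t]$ has measure at most $\alpha(t)$ for every $t\ge0$. Suppose that $S(h)$ is compact for some $h>\Delta$ and that*

$$
\int_0^\infty\big(|d_{\rm t}(t)|+t\,|d_{\rm r}(t)|\big)\,dt<\infty. \tag{11}
$$

*Then, for all vehicle parameters, every solution satisfies*

$$
\limsup_{t\to\infty,\ t\notin E}|p(t)|_{K(\Delta)}\le\ell. \tag{12}
$$

*In particular, if $p_*$ is the only global minimizer and $\Delta=\ell=0$, then $p(t)\to p_*$ as $t\to\infty$ outside $E$.*

For example, with $\alpha(t)=\log(1+t)$, the searches occupy at most $\log(1+t)$ of the first $t$ time units. The signal may have infinitely many local minima and plateaus, and it may be nowhere differentiable.

**Remark 1.** The equality $\Delta=0$ does not require small noise. It holds in the following two cases, whatever the amplitude.

First, let $d_{\rm s}$ be continuous and periodic or almost periodic, and let $a>\inf d_{\rm s}$. Every sufficiently long interval contains a subinterval of fixed positive length on which $d_{\rm s}\le a$. Hence $a$ is frequent, and $d_+\le\inf d_{\rm s}\le d_-$.

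Second, let $d_{\rm s}$ be constant on sampling intervals of a fixed length, with bounded, independent, identically distributed values. Let $a$ exceed the essential infimum of their distribution. The probability that $M$ consecutive samples include fewer than a fixed number of values $\le a$ decays exponentially in $M$. The $j$th search contains $O(N_j^7)$ such runs with $M$ of order $\sqrt{N_j}$. By the Borel–Cantelli lemma, $a$ is almost surely frequent. Thus $\Delta=0$ almost surely.

Schedule I increases the scale very quickly because a high threshold can drag the vehicle far into an unbounded sublevel set. A weak growth condition rules this out and permits an algebraic rate.

**Theorem 2.** *Apply Schedule II. Then $E\cap[0,t]$ has measure $O(t^{9/10})$. Suppose that, for some $L,\gamma>0$,*

$$
\psi(p)\le\psi_*+L|p-p_*|\ \text{ near }p_*,\qquad \psi(p)\ge\gamma\log|p|\ \text{ for large }|p|,
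$$

*and that $|d_{\rm t}(t)|+t|d_{\rm r}(t)|=O(t^{-2})$. Then, for every solution, there is a constant $C'$ such that for all large $t\notin E$,*

$$
|p(t)|_{K(h(t))}\le\ell+C't^{-1/10},\qquad h(t)=2\|d_{\rm s}\|+C't^{-1/10}. \tag{13}
$$

If $\psi$ is smooth with a unique nondegenerate global minimizer and $\ell=\|d_{\rm s}\|=0$, this gives $|p(t)-p_*|=O(t^{-1/20})$ outside $E$. The exponent does not depend on the number, width or depth of the local minima. The growth condition holds, for instance, when $\psi$ is the negative logarithm of an intensity that decays at least like a power of the distance.

**Remark 2.** Small persistent disturbances can be tolerated by freezing the schedule. Fix a vehicle, a signal as in Theorem 2, a bound on $\|d_{\rm s}\|$, and a bounded set of initial states. For large $j$ and $N=2^j$, run the $j$th search of Schedule II at the times $N^{10},2N^{10},\dots$. If $\|d_{\rm t}\|,\|d_{\rm r}\|\le N^{-11}$, then the vehicle lies within $\ell+C'/N$ of $K(2\|d_{\rm s}\|+C'/N)$ in the pause after every search. Here $C'$ does not depend on $N$.

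The mechanism is not restricted to the plane.

**Theorem 3.** *For every $n\ge1$, there are two bounded memoryless laws for*

$$
\dot x=u,\qquad y=\psi(x)+d_{\rm s},\qquad x\in\mathbb R^n,
$$

*for which Theorems 1 and 2 hold with $p=x$ and $\ell=0$. In Theorem 2, the exponents $1/10$ and $9/10$ become $1/(2n+8)$ and $1-1/(2n+8)$.*

We now show that several limitations of these results are inherent in the problem. A *controller* is any causal rule that produces locally integrable inputs from $y$ and for which closed-loop solutions exist on $[0,\infty)$. It may have unlimited memory and may know the vehicle parameters.

**Theorem 4.** *Fix the vehicle parameters, with $r=0$.*

1. *For every controller with bounded force input, there is a smooth signal with a unique global minimizer and quadratic growth for which an undisturbed solution spends infinite time at distance greater than $1$ from the source.*
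2. *Let $0\le h<2\delta$. For every controller, there are a Lipschitz signal with a unique global minimizer and linear growth, noise with $\|d_{\rm s}\|\le\delta$, and a solution for which $|p(t)|_{K(h)}$ does not tend to zero along any set of times of density one.*
3. *Let $U,\delta>0$. There is a radius $R\le C_1(U/k)\big(\kappa/\delta+\sqrt{J/\delta}\big)$, with an absolute constant $C_1$, such that the following holds. For every controller with $|u_{\rm t}|\le U$, there is a torque disturbance with $\|d_{\rm r}\|\le\delta$ under which a solution starting at rest at the origin never leaves $B(0,R)$, whenever $\psi$ vanishes on that disc.*
4. *For every memoryless controller that is periodic in time, there is a smooth signal with a unique global minimizer and a compact set $S(h)$, $h>0$, for which an undisturbed solution never comes within distance $1$ of the source.*

Theorem 1 and item 1 together determine the search time that is needed: every unbounded nondecreasing budget $\alpha$ suffices, and no bounded budget does. Item 1 adapts a classical argument from global optimization [16]. Item 2 shows that the worst-case level $2\|d_{\rm s}\|$ cannot be lowered. Item 3 shows that a decay condition such as (11) cannot be replaced by smallness of $\|d_{\rm r}\|$. Item 4 shows that a memoryless law cannot be periodic or time-invariant.

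## 5 Test examples

We examine two signals analytically; no simulations are reported. The test signal of [1] is

$$
\psi(p)=-5e^{-|p|^2/6}-\tfrac12e^{-4(|p|^2-4)^2}.
$$

It increases strictly with $|p|$ on the unit disc, and it exceeds $-4.8$ outside that disc, while $\psi(0)<-5$. Theorem 1 therefore applies. The vehicle crosses the ring of local minima and converges to the origin outside $E$, even with $r=0$.

The second signal defeats disc averaging for every radius. Let $\eta$ be smooth with values in $[0,1]$ and $\eta(p_*)=1$. Put

$$
\psi(p)=(1-\eta(p))\,|p|^2+\eta(p)\,\big(|p-p_*|^2-1\big). \tag{14}
$$

Its only global minimizer is $p_*$. Take $|p_*|=3$, and let $\eta$ be supported in $B(p_*,1/100)$. Then $w=\psi-|p|^2$ satisfies $|w|\le11$. By the divergence theorem, the average $\Psi_r$ of $\psi$ over discs of radius $r$ has gradient

$$
\nabla\Psi_r(p)=2p+\frac1{\pi r^2}\oint_{|x-p|=r}w(x)\,\frac{x-p}{r}\,ds .
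$$

Let $|p|=1$. For $r\le1$, the integral vanishes. For $r>1$, the circle meets $B(p_*,1/100)$ in an arc of length at most $2\pi/100$, so the second term has modulus at most $0.22$. Hence the negative gradient flow of $\Psi_r$, which underlies [1, 3], cannot leave the unit disc for any $r$. Theorems 1 and 2 both apply to (14).

## Appendix: Proofs

We first prove Lemma 1 and deduce a proposition on the outcome of one search. Theorems 1–3 follow by applying that proposition repeatedly. The proof of Theorem 4 is independent.

**Proof of Lemma 1.** Let $t_0=0$. Since $|u_{\rm t}|\le C/N$, we have $|v_1|\le C/N$. Moreover, $\beta\le CN^{-2}$ and $|\lambda-1/k|\le CN^{-4}$. Thus (6) gives (8). By (7), the equation in (9) holds with

$$
e=(b/k-r)\,o+(\lambda-1/k)(W+b)\,o-\big(p-z-(W/k)\,o\big),
$$

and $|e|\le\ell+C/N$.

From $m\dot v_0=-kv_0+d_{\rm t}$ we get

$$
\int_0^{t_{\rm e}}|v_0|\le\frac mk|v(0)|+\frac1k\int_0^{t_{\rm e}}|d_{\rm t}|\le C\varepsilon .
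$$

In the pause, $v_1$ decays exponentially from a value of modulus at most $C/N$. This proves the statement about the pause.

During the search,

$$
\omega-\omega_*=(\omega(0)-\omega_*)e^{-\kappa t/J}+\omega_0,\qquad \int_0^T|\omega_0|\le\frac1\kappa\int_0^T|d_{\rm r}|\le\frac{C\varepsilon}N,
$$

where $\omega_0$ is the response to $d_{\rm r}$. Also $|\omega(0)-\omega_*|\le CN\varepsilon$. Since $N^2e^{-\kappa N/J}$ is bounded, (10) follows.

Finally, $|W|\le\min\{N,t/N\}$ and (8) give $|z-p|\le C\min\{N,(1+t)/N\}$. In $\int|\omega-\omega_*||z-p|$, use the second bound for the exponential term and the first for $\omega_0$. This yields $\int_0^T|f|\le C\varepsilon$. ∎

Call a time in a search *synchronous* if $\varphi$ is a multiple of $2\pi$. The first and last times of a search are synchronous. At synchronous times, $|p-z|\le C/N$ by (8).

**Proposition 1.** *There is a constant $C_0\ge1$, depending only on $m,J,k,\kappa,r,b$, with the following property. Consider a search with $N\ge C_0$ and a synchronous time $t'$. Let $K$ be a nonempty compact convex set such that $q(t)\in K$ for almost all times $t\ge t'$ of the search with $\chi(t)>0$.*

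*(a) At all synchronous times $t\ge t'$ and throughout the subsequent pause,*

$$
|p(t)|_K\le\max\{|p(t')|_K,\ell\}+C_0\varepsilon .
$$

*(b) Let $C_0\varepsilon\le\rho\le1$. Suppose that $K$ and $p(t')$ lie in $B(p_*,N/C_0)$ and that $I=[t',t'+2\pi N^7]$ lies in the search. Suppose also that every subinterval of $I$ of length $\rho N/C_0$ on which $q$ stays in $B(p_*,\rho)$ contains a set of measure $1$ on which $\chi=1$. Then, throughout the subsequent pause,*

$$
|p(t)|_K\le\ell+C_0\varepsilon .
$$

*Proof.* The constants $C$ below do not depend on $C_0$, which is chosen last. Apply Lemma 2 to (9) and the convex set $K+B(0,\ell+C/N)$. For all times $t\ge t'$ of the search, we obtain

$$
|z(t)|_K\le\ell+e^{-\int_{t'}^tg}\max\{|p(t')|_K-\ell,0\}+C\varepsilon. \tag{15}
$$

Together with (8) and the bound on the motion in the pause, this proves (a).

For (b), apply (15) to the disc $B(p_*,N/C_0)$ in place of $K$. Since $\varepsilon\le1$ and $N\ge C_0$, a large $C_0$ ensures

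$$
|z(t)-p_*|\le\frac N{2k}\ \text{ on }I,\qquad r\le\frac N{2k},\qquad |b|\le N .
$$

Let $I'=[a,\,a+3\pi/\omega_*+4\pi N^2]$ be contained in $[t'+N,\,t'+2\pi N^7]$. We claim that

$$
\int_{I'}g\ge\frac1{CN^2}. \tag{16}
$$

If $\int_{I'}g\ge k\rho/(8N)$, this follows from $\rho\ge1/N$. Otherwise, (7) and $|\lambda|\le1/k$ give

$$
|z(t)-z(a)|\le\rho/4+C\varepsilon\qquad(t\in I'). \tag{17}
$$

Write $p_*-z(a)=s\,o_*$ with $|o_*|=1$ and $0\le s\le N/(2k)$. By (10), the heading angle increases by at least $3\pi-C\varepsilon/N\ge2\pi$ on $[a,a+3\pi/\omega_*]$. Hence $o(a')=o_*$ at some time $a'$ of this interval. Using (10) again, we have on $[a',a'+4\pi N^2]$

$$
|o-o_*|\le4\pi N^2\omega_*+C\varepsilon/N\le C\varepsilon/N. \tag{18}
$$

Since $|s-r|\le N/(2k)$, there is a time $a''\in[a',a'+2\pi N^2]$ with $W(a'')/k+r=s$. Let $t\in[a'',a''+\rho N/C_0]$. This interval lies in $[a',a'+4\pi N^2]$, and $|W(t)-W(a'')|\le\rho/C_0$ because $|\dot W|\le1/N$. We decompose

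$$
q-p_*=\big(p-z-\tfrac Wk\,o\big)+\big(z-z(a)\big)+\big(\tfrac Wk+r-s\big)\,o+s\,(o-o_*).
$$

By (8), (17) and (18),

$$
|q(t)-p_*|\le\frac\rho4+\frac{\rho}{kC_0}+C\varepsilon\le\rho
$$

for large $C_0$. By hypothesis, $\chi=1$ on a subset of $I'$ of measure $1$. Thus $\int_{I'}g\ge N^{-2}$, which proves (16).

The length of $I'$ is at most $CN^4$. For large $C_0$, there are at least $N^3/C$ disjoint intervals of this form, so $\int_Ig\ge N/C$. At the end of the search, the middle term of (15) is therefore at most $2Ne^{-N/C}\le C\varepsilon$. Passing from $z$ to $p$ as in (a) proves (b). ∎

For either schedule, let $\varepsilon_j$ be the quantity (5) for the $j$th search, with $t_{\rm e}=t_{j+1}$. The velocities $v$ and $\omega$ are bounded, since the inputs and disturbances are. Moreover, $N_j\le t$ during the $j$th search, and variation of constants gives

$$
|v(t_{j+1})|\le e^{-kT_j/m}|v(t_j)|+\frac C{N_j}+\frac1m\int_{t_j}^{t_{j+1}}|d_{\rm t}|. \tag{19}
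$$

Under (11), it follows that $\sum_j\varepsilon_j<\infty$.

**Proof of Theorem 1.** For $\tau_\nu\le t<\tau_{\nu+1}$, the measure of $E\cap[0,t]$ is at most $\Theta_\nu\le\alpha(t)$ by (4). For $t<\tau_1$, it is zero.

The distance traveled in $[t_j,t_{j+1}]$ is at most

$$
\frac mk|v(t_j)|+\frac1k\int_{t_j}^{t_{j+1}}\big(|u_{\rm t}|+|d_{\rm t}|\big)\le C(N_j^6+\varepsilon_j).
$$

Consequently,

$$
|p(t_j)-p_*|=O(N_{j-1}^6)=o(N_j). \tag{20}
$$

Fix $h>\Delta$ with $S(h)$ compact, and put $\mu=(h-\Delta)/5$. Choose $\rho\in(0,1]$ such that $\psi\le\psi_*+\mu$ on $B(p_*,\rho)$. The level $d_++\mu$ is frequent, and $d_{\rm s}(t)\ge d_--\mu$ for almost all large $t$.

For large $\nu$, stage $\nu$ contains a search, with index $j=j(\nu)$, whose threshold satisfies

$$
\psi_*+d_++3\mu\le c\le\psi_*+d_++4\mu .
$$

In this search and in all later searches of the stage, $\chi>0$ implies, almost everywhere,

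$$
\psi(q)<c-d_{\rm s}\le\psi_*+\Delta+5\mu=\psi_*+h .
$$

Hence Proposition 1 applies to each of them with $K=K(h)$.

We check the hypotheses of part (b) for search $j(\nu)$, with $t'=t_j$ and $\nu$ large. By (20), both $K(h)$ and $p(t_j)$ lie in $B(p_*,N_j/C_0)$. Also $C_0\varepsilon_j\le\rho$ and $\rho N_j/C_0\ge\sqrt{N_j}$. Every subinterval of length $\rho N_j/C_0$ thus contains a set of measure $1$ on which $d_{\rm s}\le d_++\mu$. If $q\in B(p_*,\rho)$ at such a time, then $y\le c-\mu\le c-1/N_j$, and so $\chi=1$.

Apply part (b) to search $j(\nu)$ and part (a) to the remaining searches of the stage. Throughout the pause after stage $\nu$,

$$
|p(t)|_{K(h)}\le\ell+C_0\sum_{j\ge j(\nu)}\varepsilon_j .
$$

The sum tends to zero as $\nu\to\infty$.

As $h\downarrow\Delta$, the compact sets $S(h)$ decrease to $S(\Delta)$. They therefore eventually lie within any given distance of $S(\Delta)$, and their convex hulls lie within the same distance of $K(\Delta)$. This proves (12). ∎

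**Proof of Theorem 2.** The bound on $E$ follows from $\sum_{i\le j}T_i=O(N_j^9)$ and $t_j=N_j^{10}$. The decay assumption and (19) give $\varepsilon_j=O(1/N_j)$.

In the $j$th search, $\chi>0$ implies $\psi(q)\le\sqrt j+\|d_{\rm s}\|$ almost everywhere. By the growth condition, $q$ then lies in $B(p_*,R_j)$, where $R_j$ is nondecreasing and

$$
R_j=O\big(e^{\sqrt j/\gamma}\big)=o(N_j).
$$

Apply Proposition 1(a) to this disc. For large $j$, at the start of each step and at $t=t_{j+1}$,

$$
|p(t)-p_*|\le\max\{|p(t_j)-p_*|,\ R_j+\ell\}+C_0\varepsilon_j .
$$

By induction on $j$, these distances are at most $R_j+O(1)=o(N_j)$.

Let $j$ be large and put $\rho=C_0\varepsilon_j$. The thresholds run from $\sqrt j$ down to about $\sqrt j-2^j$. Hence there is a step whose threshold satisfies

$$
\frac1{N_j}\le c-\psi_*-\|d_{\rm s}\|-L\rho<\frac2{N_j}.
$$

Let $t'$ be its start. During this step, $\chi=1$ almost everywhere that $q\in B(p_*,\rho)$, and $\rho N_j/C_0\ge1$. From $t'$ until the end of the search, $\chi>0$ implies $q\in S(h_j)$ almost everywhere, where

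$$
h_j=2\|d_{\rm s}\|+L\rho+2/N_j .
$$

The sets $K(h_j)$ are uniformly bounded, so Proposition 1(b) applies. It gives $|p(t)|_{K(h_j)}\le\ell+C_0\varepsilon_j$ in the following pause. There $t\le(2N_j)^{10}$, so $1/N_j\le2t^{-1/10}$. This proves (13). ∎

In the setting of Remark 2, every search is preceded by a pause of length at least $N^{10}/2$. The disturbance bounds then give $\varepsilon=O(1/N)$, uniformly over all repetitions. The first search starts at a bounded distance from $p_*$. By the argument just given, a search that starts at a bounded distance is followed by a pause with the asserted estimate. The next search then starts at a bounded distance again, with a bound that does not depend on the repetition. Induction proves the remark.

**Proof of Theorem 3.** For each $N$, choose a periodic Lipschitz curve $W$ in $B(0,N)\subset\mathbb R^n$ with $W(0)=0$ and $|\dot W|\le1/N$ that passes within $1/N$ of every point of that ball. Traveling out and back to each point of a fine grid, and waiting at the origin for the remaining time, achieves this with period $\Pi=A_nN^{2n+2}$. Here $A_n$ is a positive integer depending only on $n$.

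During a search, with $W$ evaluated at $t-t_0$, let

$$
u=\dot W+gW,\qquad g=\chi/N^2 .
$$

Then $|u|\le2/N$, and $z=x-W$ satisfies $\dot z=g\,(x-z)$ exactly. Call a time synchronous if $t-t_0$ is a multiple of $\Pi$.

We claim that Proposition 1 holds with $q=x$, $\ell=0$, $\varepsilon=1/N$, an absolute constant $C_0$, and $N^3\Pi$ in place of $2\pi N^7$. Part (a) follows from Lemma 2.

For part (b), Lemma 2 keeps $z$ in $B(p_*,N/C_0)$. Consider an interval $[a,a+2\Pi]\subset I$. Either $\int g\ge\rho/(4N)$ on it, or $z$ stays within $\rho/4$ of $z(a)$. In the second case, there is a time in $[a,a+\Pi]$ with $|z(a)+W-p_*|\le1/N$. For the next $\rho N/C_0$ time units,

$$
|x-p_*|\le\rho/4+1/N+\rho/C_0\le\rho,
$$

so $\int g\ge N^{-2}$. In both cases $\int g\ge1/(4N^2)$. Summing over $I$ gives $\int_Ig\ge N/12$, and Lemma 2 proves the claim.

Write $\Pi_j$ for the period at scale $N_j$. In Schedule I, take $T_j=N_j^3\Pi_j$ and $N_{j+1}=T_j$. The $j$th search then covers a distance of at most $2N_{j+1}/N_j$, so $|x(t_j)-p_*|=o(N_j)$, as in (20). In Schedule II, use $N_j^2$ steps of length $N_j^3\Pi_j$ and the start times $t_j=A_nN_j^{2n+8}$. The proofs of Theorems 1 and 2 now apply, with the exponent $10$ replaced by $2n+8$. ∎

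**Proof of Theorem 4.**

*Item 1.* Take an undisturbed solution for the signal $|p|^2$. If it spends infinite time outside the unit disc, we are done. Otherwise, since its speed is bounded, there is a time $t^*$ with $|p(t)|<2$ for all $t\ge t^*$. The Lipschitz curve $p([0,t^*])$ is compact and has area zero. Hence the whole trajectory misses a small disc centered at a point $p_*$ with $3<|p_*|<4$.

Define $\psi$ by (14), with $\eta$ supported in that disc. The measurements along the trajectory are unchanged, so it is also a solution for $\psi$. After time $t^*$, it stays at distance greater than $1$ from the source $p_*$.

*Item 2.* Let $|p_1-p_2|=4\delta+1$, and put

$$
\psi_1(p)=\min\{|p-p_1|,\ |p-p_2|+2\delta\},\qquad \psi_2(p)=\min\{|p-p_1|+2\delta,\ |p-p_2|\}.
$$

Then $|\psi_1-\psi_2|\le2\delta$. An undisturbed solution for $(\psi_1+\psi_2)/2$ is therefore a solution for each of $\psi_1$ and $\psi_2$, with noise bounded by $\delta$. The corresponding sets $K(h)$ are $B(p_1,h)$ and $B(p_2,h)$, which are at distance greater than $1$. Two sets of density one have an unbounded intersection, so the solution cannot approach both discs along such sets.

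*Item 3.* We use the following theorem of Bárány and Grinberg [17]. For every finite sequence in the unit ball of an $n$-dimensional normed space, there are signs such that all signed partial sums have norm at most $2n$. By compactness of $\{\pm1\}^{\mathbb N}$, the same holds for infinite sequences.

Let $w(t)$ be the velocity vector of the undisturbed vehicle that starts at rest and measures $y\equiv0$. Then $|w|\le U/k$. Fix a smooth function $\zeta:[0,1]\to[0,\pi]$ that equals $0$ near $0$ and $\pi$ near $1$. Choose $T$, an absolute multiple of $\kappa/\delta+\sqrt{J/\delta}$, such that

$$
J|\zeta''|/T^2+\kappa|\zeta'|/T\le\delta .
$$

Given signs $s_0=1,s_1,s_2,\dots$, define $\xi$ with $\xi(0)=0$ as follows. On $[jT,(j+1)T]$, let $\xi$ be constant if $s_{j+1}=s_j$, and let $\xi(t)=\xi(jT)+\zeta(t/T-j)$ otherwise. Then $e^{i\xi(jT)}=s_j$. The disturbance $d_{\rm r}=J\ddot\xi+\kappa\dot\xi$ satisfies $\|d_{\rm r}\|\le\delta$. As long as $y\equiv0$, it changes the velocity vector to $we^{i\xi}$.

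Put

$$
X_j^\pm=\frac12\int_{jT}^{(j+1)T}w(t)\big(1\pm e^{i\zeta(t/T-j)}\big)\,dt,\qquad |X_j^\pm|\le UT/k .
$$

In both cases, the displacement during the $j$th interval is $s_jX_j^++s_{j+1}X_j^-$. Therefore, for $M\ge1$,

$$
p(MT)=X_0^++\sum_{j=1}^{M-1}s_j\big(X_j^++X_{j-1}^-\big)+s_MX_{M-1}^- .
$$

By [17], the signs can be chosen so that the middle sum has modulus at most $8UT/k$ for all $M$. Then $|p(t)|\le R:=11UT/k$ for all $t$. If $\psi$ vanishes on $B(0,R)$, this trajectory indeed produces $y\equiv0$, so it is a closed-loop solution.

*Item 4.* For $y\equiv0$, the inputs are periodic, and the two stable linear velocity equations in (1) have a periodic solution. The corresponding trajectory is the union of the images of one compact arc under the powers of a single rigid motion. It lies in a disc if that motion is a rotation, and in a strip if it is a translation. Choose $p_*$ at distance greater than $2$ from the trajectory. Let $\psi$ be smooth, nonpositive, supported in $B(p_*,1)$, and uniquely minimized at $p_*$. The trajectory is a solution for this signal and never comes within distance $1$ of $p_*$. ∎
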